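\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\sVec}{\mathsf{sVec}}

\title[The Frobenius theorem for non-semisimple Hopf algebras]{On Hennings invariants and the Frobenius theorem for non-semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu asked whether the $n$-th indicator $\nu_n(H)$ of a finite-dimensional complex Hopf algebra $H$ is divisible by $\gcd(n,\dim H)$. We prove this for every non-semisimple $H$, in the stronger form that $n$ divides $\nu_n(H)$. The main step is a structure theorem for quantum invariants. For an arbitrary factorizable ribbon Hopf algebra, the Hennings invariant of a rational homology sphere $M$ is a fixed power of $|H_1(M;\Z)|$ times the Reshetikhin--Turaev invariant of a ribbon fusion category. As an application, we confirm the divisibility properties that Shimizu observed for the Taft algebras and for $u_q(\mathfrak{sl}_2)$.
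\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantity attached to a finite-dimensional Hopf algebra is a \emph{gauge invariant} if it depends only on the monoidal category of modules. Basic examples are the indicators of Kashina, Montgomery and Ng \cite{KMN},
\[
  \nu_n(H) = \Tr\big(h \mapsto S(h_{(1)} \dotsm h_{(n-1)})\big) \qquad (n \ge 1).
\]
For a group algebra $\C G$, the number $\nu_n$ counts the solutions of $x^n = 1$ in $G$, and a theorem of Frobenius says that it is a multiple of $\gcd(n,|G|)$.

Shimizu \cite{Sh} proved that $\nu_n(H)$ is always a cyclotomic integer, and asked whether $\nu_n(H)/\gcd(n,\dim H)$ is always an algebraic integer \cite[\S6.5]{Sh}. He had answered this for several families of semisimple Hopf algebras \cite{Sh2,Sh3}. In the non-semisimple case, his computations in small dimensions suggested that $\nu_n$ is divisible by $n$ for the Taft algebras and by $n^2$ for $u_q(\mathfrak{sl}_2)$. Our first result shows that this is a general phenomenon.

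\begin{theorem}\label{thm:A}
Let $H$ be a finite-dimensional Hopf algebra over $\C$. There is an integer $r = r(H) \ge 0$ such that $\{\nu_n(H)/n^r\}_{n \ge 1}$ is a periodic sequence of cyclotomic integers, and $r = 0$ if and only if $H$ is semisimple. In particular, if $H$ is not semisimple, then $\nu_n(H)/n$ is an algebraic integer for all $n \ge 1$.
\end{theorem}

This answers Shimizu's question for all non-semisimple Hopf algebras. We do not settle the semisimple case.

The factor $n$ is the order of the first homology group of the lens space $L(n,1)$, and Theorem~\ref{thm:A} comes from a theorem on $3$-manifolds. A factorizable ribbon Hopf algebra $K$ defines the Hennings invariant $I_K(M,T)$ of a closed oriented $3$-manifold $M$ containing a ribbon graph $T$ colored by $K$-modules \cite{He}. A ribbon fusion category $\mathcal{S}$ with non-zero Gauss sums defines the Reshetikhin--Turaev invariant $\tau_{\mathcal{S}}$ \cite{Tu,Br}. We normalize both to be $1$ on $S^3$.

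\begin{theorem}\label{thm:B}
Let $K$ be a finite-dimensional factorizable ribbon Hopf algebra over $\C$. There are an integer $r \ge 0$, a ribbon fusion category $\mathcal{S}$ with non-zero Gauss sums, and a linear ribbon functor $\Psi$ from finite-dimensional $K$-modules to $\mathcal{S}$ such that
\[
  I_K(M,T) = |H_1(M;\Z)|^r \, \tau_{\mathcal{S}}(M,\Psi(T))
\]
for every rational homology sphere $M$ and every colored ribbon graph $T \subset M$. We have $r = 0$ if and only if $K$ is semisimple. The only transparent simple objects of $\mathcal{S}$ are the unit and an invertible object of dimension $-1$ with trivial twist.
\end{theorem}

The last sentence says that $\mathcal{S}$ is modular over the category of super vector spaces. The functor $\Psi$ need not be exact.

For $K = u_q(\mathfrak{sl}_2)$ at an odd root of unity, such a formula with $r = 1$ was conjectured by Kerler and proved by Chen, Kuppum and Srinivasan \cite{CKS}. There the semisimple theory is known in advance. For a general $K$ we have to construct it, together with the integer $r$. The vanishing of the Hennings invariant when $K$ is not semisimple and $b_1(M) > 0$ is due to Ohtsuki and Kerler \cite{Oh,Ke2}. Indicators have also been related to lens spaces by Chang, Ng and Wang \cite{CNW}, through Kuperberg's invariant.

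The paper is arranged as follows. Section~\ref{sec:prelim} states the results we use. The main one is the non-semisimple TQFT of De Renzi, Geer and Patureau-Mirand \cite{DGP}.

In Section~\ref{sec:factor}, we study the central elements of $K$ defined by framed knots in $3$-manifolds. Modulo a null space, the knots of self-linking number $x$ span a space $W_x$, and $W_xW_y \subset W_{x+y}$. We show that $W_0$ is a semisimple algebra and that $W_x = e^{x\eta}W_0$ for a nilpotent element $\eta$. It follows that the integral of $K$ can be replaced by a combination of simple modules, at the cost of a power of the determinant of the linking matrix (Theorem~\ref{thm:factor}).

In Section~\ref{sec:shadow}, we construct $\mathcal{S}$ and prove that $\tau_{\mathcal{S}}(L(n,1))$ is an algebraic integer. Section~\ref{sec:ind} deduces Theorem~\ref{thm:A}, first when the Drinfeld double of $H$ is ribbon and then in general, and applies it to Shimizu's examples.

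\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We work over $\C$. Hopf algebras and modules are finite-dimensional, and manifolds are oriented.

For a Hopf algebra $H$, let $\Lambda \in H$ be a left integral and $\lambda \in H^*$ a right integral with $\lambda(\Lambda) = 1$. Then $\lambda' = \lambda \circ S$ is a left integral with $\lambda'(\Lambda) = 1$. The distinguished grouplike elements $a \in H$ and $\alpha \in H^*$ are defined by $f\lambda = f(a)\lambda$ and $\Lambda h = \alpha(h)\Lambda$. For grouplike elements $\ell \in H$ and $\beta \in H^*$, put
\[
  \Ad_\ell(h) = \ell h \ell^{-1}, \qquad \Ad_\beta(h) = \beta^{-1}(h_{(1)})\, h_{(2)}\, \beta(h_{(3)}).
\]
Radford's formula reads $S^4 = \Ad_a \Ad_\alpha$; see \cite{Ra} for these facts. By Kauffman and Radford \cite{KR}, the Drinfeld double $D(H)$ is ribbon if and only if there are grouplike elements $\ell$ and $\beta$ with
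\begin{equation}\label{eq:KR}
  \ell^2 = a, \qquad \beta^2 = \alpha, \qquad S^2 = \Ad_\ell \Ad_\beta .
\end{equation}

Write $h \mapsto h^{[n]}$ for the $n$-th convolution power of $\id_H$. We take the following from \cite[\S\S3--4]{Sh}, where $\nu_n$ is extended to all $n \in \Z$.
\begin{enumerate}
\item[(I1)] $\nu_n(H) = \lambda'(\Lambda^{[n]})$. We have $\nu_1(H) = 1$, and $\nu_{-1}(H)$ is a root of unity. The number $\nu_0(H) = \varepsilon(\Lambda)\lambda(1)$ is non-zero if and only if $H$ is semisimple.
\item[(I2)] $\nu_n(H)$ is a cyclotomic integer, and $\nu_n(H \otimes H') = \nu_n(H)\nu_n(H')$.
\item[(I3)] For some $e \ge 1$, the function $n \mapsto \nu_n(H)$, $n \ge 1$, is a polynomial on each residue class modulo $e$.
\end{enumerate}

\subsection{The Hennings invariant}

Until the end of Section~\ref{sec:shadow}, $K$ is a factorizable ribbon Hopf algebra with center $Z(K)$ and pivotal element $g$. Let $\theta \in Z(K)$ be the inverse of the ribbon element, so that $\theta$ acts as the positive twist. We write $\tr_X(f) = \Tr(gf)$ for the quantum trace on a module $X$, and $d_X = \tr_X(1)$. The Drinfeld element is quasi-unipotent \cite{EG}, so we can fix $N$ such that $g^N = 1$ and $\theta^N$ is unipotent.

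We scale the right integral $\lambda \in K^*$ so that $\lambda(\theta)\lambda(\theta^{-1}) = 1$, and put $\delta = \lambda(\theta)$. The functional $x \mapsto \lambda(gx)$ is a trace on $K$.

Let $L \subset S^3$ be a framed link and $T$ a colored ribbon graph disjoint from it. Applying $\lambda$ to each component of $L$ in the universal invariant gives the Hennings bracket $\langle L;T\rangle \in \C$; see \cite{He,Ke2,DGP}. It is unchanged when a strand slides over a component of $L$, and $\langle T\rangle := \langle\emptyset;T\rangle$ is the usual evaluation of $T$. Let $M_L$ be the result of surgery on $L$, and let $Q_L$ be the linking matrix. Then
\[
  I_K(M_L,T) = \delta^{-\operatorname{sign}(Q_L)} \langle L;T\rangle .
\]

A \emph{diagram} is a triple $D = (L,T,J)$, where $J$ is a further oriented framed knot. Cutting $J$ open gives an element $z(D) \in Z(K)$ with
\begin{equation}\label{eq:z}
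  \lambda(z(D)) = \langle L \cup J; T\rangle, \qquad \tr_X(z(D)) = \langle L; T \cup J^X\rangle .
\end{equation}
Here $J^X$ denotes $J$ colored by $X$. We extend this notation linearly in $X$.

Meridians are $0$-framed and have linking number $+1$ with their strand, unless stated otherwise. For $z \in Z(K)$, let $\F(z)$ be the central element of an open strand whose meridian carries $z$ and is evaluated by $\lambda$. This is the Fourier transform of Lyubashenko and Majid \cite{LM,Ke1}. For $y,z \in Z(K)$,
\begin{equation}\label{eq:F}
  \lambda(y\,\F z) = \lambda(z\,\F y), \qquad \F^2 z = S(z), \qquad \F\theta = \delta\theta^{-1}.
\end{equation}
Moreover, $\F^4 = \id$, and the sixth power of the operator $z \mapsto \F(\theta z)$ is $\delta^2\id$. Taking determinants shows that $\delta$ is a root of unity. We write $\doteq$ for equality up to a power of $\delta$.

\subsection{A trace formula}\label{subsec:trace}

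The TQFT of \cite{DGP} is a symmetric monoidal functor to vector spaces. It is defined on cobordisms with colored ribbon graphs such that each component disjoint from the incoming boundary contains an edge with projective color. It respects gluing up to powers of $\delta$. A connected closed surface with a marked point of projective color is dualizable, so closing up a self-cobordism of it computes a trace. We use this in the following form.

Let $D = (L,T,J)$ be a diagram, and color $J$ by the regular module $K$. Let $\Sigma \subset M_L$ be a closed connected surface that is transverse to $T \cup J$ and meets $J$. Let $V$ be its state space, which is finite-dimensional. Cutting $M_L$ along $\Sigma$ gives an operator $\mathsf{W}$ on $V$. For $y \in K$, the cylinder with the coupon ``right multiplication by $y$'' on the strand through the $j$-th point of $\Sigma \cap J$ gives an operator $y_j$ on $V$. The modified trace of this coupon is $\lambda(gy)$, and therefore
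\begin{equation}\label{eq:trace}
  \Tr_V(\mathsf{W} y_j) \doteq \lambda(g\,y\,z(D)).
\end{equation}

\section{Factorization of the Hennings bracket}\label{sec:factor}

\subsection{The knot algebra}

Let $D = (L,T,J)$ be a diagram, and let $Y$ be the exterior of $J$ in $M_L$. The graph $T$ is not removed. Let $\mathsf{m}$ and $\mathsf{l}$ be the meridian and the framing longitude of $J$. The kernel of $H_1(\partial Y;\Q) \to H_1(Y;\Q)$ is a line. We say that $D$ has \emph{slope} $x \in \Q$ if this line is spanned by $\mathsf{l} - x\mathsf{m}$, and slope $\infty$ if it is spanned by $\mathsf{m}$. If $\det Q_L \ne 0$, the slope is the self-linking number $\det Q_{L \cup J}/\det Q_L$.

There are three operations on diagrams.
\begin{enumerate}
\item The connected sum along the knots $J$ multiplies the elements $z(D)$ and adds finite slopes.
\item Changing the framing of $J$ by $\pm1$ multiplies $z(D)$ by $\theta^{\pm1}$ and adds $\pm1$ to the slope.
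\item Adding $J$ to $L$ and taking its meridian as the new knot replaces $z(D)$ by $\F z(D)$, and the slope $x$ by $-1/x$.
\end{enumerate}
Hence the elements $z(D)$ span a unital subalgebra $\widetilde{U} \subset Z(K)$ that is stable under $\F$. Following the universal construction of \cite{BHMV}, let $U$ be the quotient of $\widetilde{U}$ by the kernel of the form $(y,z) = \lambda(yz)$. It is a commutative Frobenius algebra. By \eqref{eq:F}, $\F$ induces an invertible self-adjoint operator on $U$.

Let $W_x \subset U$ be the span of the elements $z(D)$ of slope $x$. These spaces span $U$, and
\begin{equation}\label{eq:W}
  W_xW_y \subset W_{x+y} \quad (x,y \in \Q), \qquad \theta W_x = W_{x+1}, \qquad \F W_x = W_{-1/x}.
\end{equation}
Thus $W_0$ is a unital subalgebra, and all the $W_x$, $x \in \Q \cup \{\infty\}$, have the same dimension.

For a module $X$, let $\Phi(X) \in W_0$ be the element of the $0$-framed unknot with an $X$-colored meridian. For $z = z(D)$, the numbers $\tr_X(\F z)$ and $\lambda(\Phi(X)z)$ are brackets of the same picture. So $\tr_X$ descends to $U$, and
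\begin{equation}\label{eq:Phi}
  \tr_X(z) = (\F^{-1}\Phi(X), z) \qquad (z \in U).
\end{equation}
It follows that $\Phi$ is additive on exact sequences. It is multiplicative by cabling, so it is a ring homomorphism from the Grothendieck ring $G_0(K)$ to $W_0$.

Let $\chi_0 = \varepsilon, \chi_1, \dotsc, \chi_b$ be the algebra maps $U \to \C$, and let $e_0, \dotsc, e_b$ be the corresponding primitive idempotents. Define $s_i \in U$ by $(s_i,-) = \chi_i$, and put
\[
  w_i = \F s_i, \qquad \sigma_{ij} = \chi_i(w_j) = (s_i, \F s_j).
\]
The matrix $\sigma$ is symmetric. By \eqref{eq:Phi}, $w_0 = 1$, so $\sigma_{i0} = \sigma_{0i} = 1$.

\begin{lemma}\label{lem:socle}
\textup{(1)} For each $i$, there is a simple module $X_i$ with $d_i := d_{X_i} \ne 0$ and $\tr_{X_i} = d_i\chi_i$ on $U$. Hence $\Phi(X_i) = d_iw_i$.

\textup{(2)} The $s_i$ form a basis of $W_\infty$, and the $w_i$ form a basis of $W_0$.
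\end{lemma}

\begin{proof}
(1) Let $\mu(x) = \lambda(gx)$. For each simple module $X$, choose a primitive idempotent $f_X \in K$ with $f_XX \ne 0$. Since $\mu$ is a trace, every idempotent $f \in K$ and every $z \in Z(K)$ satisfy $\mu(fz) = \sum_X \Tr_X(f)\,\mu(f_Xz)$. The element $g^{-1}$ has finite order, so it is a linear combination of idempotents. As $\Tr_X(g^{-1}) = d_X$, we obtain
\[
  \lambda(z) = \mu(g^{-1}z) = \sum_X d_X\, \mu(f_Xz).
\]
Let $e \in \widetilde{U}$ be the primitive idempotent lifting $e_i$. Then $\lambda(ez) \ne 0$ for some $z \in \widetilde{U}$. Hence $f_Xe \ne 0$ for some $X$ with $d_X \ne 0$, and $\widetilde{U}$ acts on this $X$ through $\chi_i$.

(2) By (1), $w_i \in W_0$ and $s_i \in W_\infty$. The $s_i$ form a basis of $(\rad U)^\perp$. It therefore suffices to prove that $\lambda(x\,z(D)) = 0$ when $D$ has slope $\infty$ and $x \in Z(K)$ is nilpotent.

A multiple of $\mathsf{m}$ bounds in $Y$, so some closed connected surface $\Sigma \subset M_L$ has non-zero intersection number with $J$. After attaching tubes along arcs of $J$, we may assume that all intersection points have the same sign. Then every arc of $J$ in the cut manifold runs from the bottom to the top, and these arcs define a permutation $\pi$ of $\Sigma \cap J$.

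Put $\mathsf{W}' = \mathsf{W}\,(g^{-1})_1$. A central coupon slides along an arc and through other coupons on it, so $\mathsf{W}'x_j \doteq x_{\pi(j)}\mathsf{W}'$. The operators $x_j$ commute and are nilpotent, so every sufficiently long product of them vanishes. Hence $\mathsf{W}'x_1$ is nilpotent. Now \eqref{eq:trace} with $y = g^{-1}x$ gives $\lambda(x\,z(D)) = 0$.
\end{proof}

\subsection{Finite slopes}

Put $\theta_i = \chi_i(\theta)$. In $U$ we can write
\[
  \theta = \theta_s\, e^{\eta}, \qquad \theta_s = \sum_i \theta_ie_i, \qquad \eta \in \rad U .
\]
The next proof reduces the trace of a cyclic rotation modulo a prime, as is done for the Cauchy theorem in \cite{KSZ}.

\begin{lemma}\label{lem:twist}
$\theta_s \in W_0$.
\end{lemma}

\begin{proof}
The primitive idempotents of $W_0$ are the sums of the $e_i$ over the classes of characters that agree on $W_0$. So we assume that $\chi_i$ and $\chi_j$ agree on $W_0$, and show that $\theta_i = \theta_j$. Since $\sigma$ is symmetric, every character kills $w_i - w_j$, so this element is nilpotent.

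Let $p > \dim U$ be an odd prime with $p \equiv 1 \pmod N$. Congruences below are taken modulo $p$ in the ring of algebraic integers. For a module $X$, put $t(X) = \tr_X(\theta)$. This defines a linear map $t$ from $G_0(K) \otimes \mathcal{O}$ to $\mathcal{O} = \Z[e^{2\pi\sqrt{-1}/N}]$, and $t$ vanishes on the kernel of $\Phi$ by \eqref{eq:Phi}.

Let $\gamma$ be the automorphism of $X_i^{\otimes p}$ given by the product of the $p-1$ standard braid generators. Its closure is an unknot of framing $p-1$, so $\Tr(g\gamma) = \theta_i^{p-1}d_i = d_i$. Its $p$-th power is the full twist, so $(g\gamma)^p = \theta_i^{-1}g\theta$ on $X_i^{\otimes p}$. In particular the eigenvalues of $g\gamma$ are roots of unity, and $\Tr((g\gamma)^p) \equiv \Tr(g\gamma)^p$. Thus $t(X_i^p) \equiv \theta_id_i^{\,p}$, and likewise for $j$.

Put $y = d_jX_i - d_iX_j$. Then $\Phi(y) = d_id_j(w_i - w_j)$, so $\Phi(y^p) = 0$. Since $G_0(K)$ is commutative,
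\[
  0 = t(y^p) \equiv d_j^{\,p}\,t(X_i^p) - d_i^{\,p}\,t(X_j^p) \equiv (d_id_j)^p(\theta_i - \theta_j) \equiv d_id_j(\theta_i - \theta_j).
\]
This holds for infinitely many $p$, so $\theta_i = \theta_j$.
\end{proof}

\begin{proposition}\label{prop:slopes}
$W_0 = \bigoplus_i \C e_i$, and $W_x = e^{x\eta}W_0$ for all $x \in \Q$. In particular, $\sigma$ is invertible.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:twist}, $W_n = e^{n\eta}W_0$ for $n \in \Z$. Put
\[
  u(n) = \F(\theta_se^{n\eta}) \in W_{-1/n}.
\]
This is a polynomial function of $n$, and $u(1) = \delta\theta^{-1}$ is invertible. Hence there is $n_0 \ge 1$ such that $u(n)$ is invertible for $|n| \ge n_0$. Every rational number is a sum of numbers $-1/n$ with $|n| \ge n_0$. By \eqref{eq:W}, each $W_x$ with $x \in \Q$ contains an invertible element $u_x$, and $W_x = u_xW_0$ by dimension. We obtain a group homomorphism
\[
  \zeta : \Q/\Z \to U^\times/W_0^\times, \qquad x \mapsto u_xe^{-x\eta}.
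\]

We claim that $\zeta$ is trivial. The group $U^\times/W_0^\times$ is the product of a torus and the torsion-free group $(1 + \rad U)/(1 + \rad W_0)$. So $\zeta$ takes values in the torus. The points of this torus are separated by the functions $\chi_i/\chi_j$, where $\chi_i$ and $\chi_j$ agree on $W_0$. For such a pair, $\chi_i(u(n))/\chi_j(u(n))$ is a rational function of $n$. Its values at the integers $|n| \ge n_0$ are roots of unity, and they lie in one finitely generated field, so their orders are bounded. Thus $(\chi_i/\chi_j) \circ \zeta$ has finite image. Since $\Q/\Z$ is divisible, it is trivial. This proves that $W_x = e^{x\eta}W_0$.

By polynomial interpolation, $W_0 \subset \sum_{n \ne 0} W_n$, and hence $W_\infty \subset \sum_{n \ne 0} W_{-1/n}$. So $U$ is generated by $W_0$ and the nilpotent element $\eta$. The $\chi_i$ therefore restrict to distinct characters of $W_0$. Their number is $\dim W_0$ by Lemma~\ref{lem:socle}, so $W_0$ is spanned by the $e_i$.
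\end{proof}

\subsection{The Kirby color}

By \eqref{eq:F}, $\F^2$ is an algebra automorphism of $U$ fixing $\eta$. Write $\F^2e_i = e_{\bar\imath}$, so that $\bar0 = 0$.

\begin{lemma}\label{lem:monomial}
There are an integer $r \ge 0$ and non-zero numbers $c_i$ such that $\lambda(e_ie^{x\eta}) = c_ix^r$ for all $i$ and $x$. Moreover,
\begin{equation}\label{eq:orth}
  \sum_k \sigma_{ik}\,c_k\,\sigma_{kj} =
  \begin{cases} (-1)^r/c_j & \text{if } i = \bar\jmath, \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $P(x)$ be the diagonal matrix with polynomial entries $p_i(x) = \lambda(e_ie^{x\eta})$. Let $x \in \Q^\times$. The element $\F(e^{x\eta}e_j)$ lies in $e^{-\eta/x}W_0$. Since $w_i = \sum_k \sigma_{ki}e_k$, the value of $\chi_i$ on this element is $(w_i, e^{x\eta}e_j) = \sigma_{ij}p_j(x)$. Hence
\[
  \F(e^{x\eta}e_j) = e^{-\eta/x} \sum_i \sigma_{ij}\,p_j(x)\,e_i .
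\]
Applying this twice gives
\begin{equation}\label{eq:cocycle}
  \sigma P(-1/x)\,\sigma P(x) = C,
\end{equation}
where $C$ is the permutation matrix of $i \mapsto \bar\imath$. So no $p_j$ is zero, and $P(-1/x)\sigma P(x)$ is constant. Its $(0,j)$ entry is $p_0(-1/x)\,p_j(x)$. For $j = 0$, this shows that $p_0$ is a unit of $\C[x,x^{-1}]$, say $p_0 = c_0x^r$. For general $j$, it then gives $p_j = c_jx^r$. Now \eqref{eq:cocycle} becomes \eqref{eq:orth}.
\end{proof}

For $u_q(\mathfrak{sl}_2)$, this structure corresponds to the summand of the $SL_2(\Z)$-module $Z(K)$ that Kerler \cite{Ke1} described as $\C^2$ tensored with a semisimple theory. We define
\[
  \omega = \sum_i \frac{c_i}{d_i}\,X_i, \qquad \mathcal{D} = \tr_\omega(1) = \sum_i c_i .
\]
By \eqref{eq:orth} with $i = j = 0$, we have $\mathcal{D} \ne 0$. Write $L^\omega$ for the link $L$ with every component colored by $\omega$.

\begin{theorem}\label{thm:factor}
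For every framed link $L$ and every colored ribbon graph $T$,
\[
  \langle L;T\rangle = (\det Q_L)^r\, \langle L^\omega \cup T\rangle,
\]
where $0^0 = 1$. We have $r = 0$ if and only if $K$ is semisimple.
\end{theorem}

\begin{proof}
Let $x \in \Q$ and $z \in W_x$. Proposition~\ref{prop:slopes} gives $z = e^{x\eta}\sum_i \chi_i(z)e_i$. By Lemma~\ref{lem:monomial}, $\lambda(z) = x^r\tr_\omega(z)$. If $L = L' \cup J$ and $\det Q_{L'} \ne 0$, then \eqref{eq:z} turns this into
\[
  \langle L;T\rangle = (\det Q_L/\det Q_{L'})^r\, \langle L'; T \cup J^\omega\rangle .
\]
By induction, the formula holds when all leading principal minors of $Q_L$ are non-zero.

In general, add $Nt_k$ to the framing of the $k$-th component, with $t_k \in \Z$. The left-hand side is a polynomial in the $t_k$, because $\theta^N$ is unipotent. So is $\det Q_L$. The number $\langle L^\omega \cup T\rangle$ does not change, because $\theta^N$ acts trivially on simple modules. The formula holds on a Zariski dense set of $(t_k)$, hence at $0$.

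For the $0$-framed unknot, the formula reads $\lambda(1) = 0^r\mathcal{D}$. Finally, $\lambda(1) \ne 0$ if and only if $K$ is cosemisimple, which over $\C$ is equivalent to being semisimple.
\end{proof}

The $(\pm1)$-framed unknots give $\tr_\omega(\theta) = \delta$ and $\tr_\omega(\theta^{-1}) = (-1)^r\delta^{-1}$. Suppose that $Q_L$ is invertible, with $b_+$ positive and $b_-$ negative eigenvalues. Then Theorem~\ref{thm:factor} says that
\begin{equation}\label{eq:tau}
  I_K(M_L,T) = |\det Q_L|^r\, \tau(M_L,T), \quad
  \tau(M_L,T) := \frac{\langle L^\omega \cup T\rangle}{\tr_\omega(\theta)^{b_+}\tr_\omega(\theta^{-1})^{b_-}} .
\end{equation}

\section{The semisimple factor}\label{sec:shadow}

\subsection{Construction of the category}

Let $\overline{\mathcal{C}}$ be the quotient of the category of $K$-modules by the negligible morphisms \cite{BW,EO}. It is a semisimple ribbon category. Its simple objects are the indecomposable modules $Y$ with $d_Y \ne 0$, and there may be infinitely many. Closed graphs have the same value in $\overline{\mathcal{C}}$ as before, and morphisms of $\overline{\mathcal{C}}$ are determined by the values of closed graphs containing them.

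We will apply the modularization of Brugui\`eres and M\"uger \cite{Br,Mu} over super vector spaces. Give $\sVec$ the trivial twist, so that the odd line $\Pi$ has dimension $-1$. Put $\mathcal{B} = \overline{\mathcal{C}} \boxtimes \sVec$. Let $\mathcal{T} \subset \mathcal{B}$ be the subcategory of transparent objects, that is, of objects whose double braiding with every object is the identity. Let $X_{\mathcal{T}}$ be the largest transparent summand of $X \in \mathcal{B}$.

\begin{lemma}\label{lem:transp}
\textup{(1)} An $\omega$-colored meridian acts on $X \in \mathcal{B}$ as $\mathcal{D}$ times the projection onto $X_{\mathcal{T}}$.

\textup{(2)} The twist is trivial on $\mathcal{T}$.

\textup{(3)} If $Y \in \mathcal{B}$ is simple, then $(Y \otimes Y^*)_{\mathcal{T}}$ has non-zero dimension.
\end{lemma}

\begin{proof}
It suffices to work in $\overline{\mathcal{C}}$. By Theorem~\ref{thm:factor}, strands slide over an $\omega$-colored knot of non-zero framing. They also slide over one of framing $0$, since $\theta^N$ acts trivially on every object of $\overline{\mathcal{C}}$ and we may therefore replace the framing by $N$.

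Let $Y$ be simple in $\overline{\mathcal{C}}$. Then $\tr_Y = d_Y\chi_i$ on $U$ for some $i$. By \eqref{eq:orth} with $j = 0$, the $\omega$-colored meridian acts on $Y$ by the scalar $\sum_k \sigma_{ik}c_k$, which is $\mathcal{D}$ if $i = 0$ and $0$ otherwise. If $Y$ is transparent, the scalar is $\mathcal{D}$, so $i = 0$ and $\theta_Y = \varepsilon(\theta) = 1$. Conversely, if $i = 0$, sliding over the meridian changes any crossing with a $Y$-colored strand, so $Y$ is transparent. This proves (1) and (2).

By \eqref{eq:Phi}, $\Phi(Y \otimes Y^*) = d_Y^2\,w_iw_{\bar\imath}$. Evaluating the Hopf link colored by $\omega$ and $Y \otimes Y^*$ in two ways gives
\[
  \mathcal{D}\,\dim (Y \otimes Y^*)_{\mathcal{T}} = d_Y^2 \sum_k \sigma_{ik}\,c_k\,\sigma_{k\bar\imath}.
\]
This is non-zero by \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{Step 1} (Definition). In the symmetric tensor category $\mathcal{T}$, the length of $X^{\otimes n}$ grows at most exponentially in $n$. By Deligne's theorem \cite{De}, there is a symmetric tensor functor $\Omega: \mathcal{T} \to \sVec$. Its right adjoint sends $\C$ to a commutative algebra $\mathcal{A}$ in the ind-completion of $\mathcal{T}$. Since $\mathcal{A}$ is transparent and has trivial twist, the free modules $X \otimes \mathcal{A}$, $X \in \mathcal{B}$, form a ribbon category. Its morphism spaces are the finite-dimensional spaces
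\[
  \Hom_{\mathcal{A}}(X \otimes \mathcal{A}, Y \otimes \mathcal{A}) = \Omega\big((Y \otimes X^*)_{\mathcal{T}}\big)_{\mathrm{even}} .
\]
Let $\mathcal{S}$ be its idempotent completion, and let $\Psi(X) = X \otimes \mathcal{A}$. Objects of $\mathcal{T}$ become direct sums of copies of $1$ and $\Pi$ in $\mathcal{S}$.

\textbf{Step 2} (Semisimplicity). Let $Y \in \mathcal{B}$ be simple. Then $E = (Y \otimes Y^*)_{\mathcal{T}}$ is a Frobenius algebra in $\mathcal{T}$ whose counit is the evaluation, and $\Hom(1,E) = \C$. So the copairing followed by the multiplication is a multiple of the unit. Applying the counit shows that the multiple is $\dim E/d_Y$, which is non-zero by Lemma~\ref{lem:transp}. Hence $E$ is separable, and the algebra $\End_{\mathcal{S}}(Y \otimes \mathcal{A}) = \Omega(E)_{\mathrm{even}}$ is semisimple. Thus every object of $\mathcal{S}$ is a direct sum of objects with endomorphism algebra $\C$.

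The trace pairing of $\mathcal{S}$ is non-degenerate, because it is obtained by applying $\Omega$ to the duality between $(Y \otimes X^*)_{\mathcal{T}}$ and $(X \otimes Y^*)_{\mathcal{T}}$. So a non-zero morphism between two such objects is invertible, and $\mathcal{S}$ is semisimple.

\textbf{Step 3} (Finiteness). By Lemma~\ref{lem:transp}, an $\omega$-colored meridian acts by $\mathcal{D}$ on $1$ and $\Pi$, and by $0$ on every other simple object of $\mathcal{S}$. In particular, no other simple object is transparent. A simple object $V$ is not isomorphic to $\Pi \otimes V$, since their dimensions are opposite and non-zero. Let $\mathcal{R}$ contain one member of each pair $\{V, \Pi \otimes V\}$, with $1 \in \mathcal{R}$.

As a color of a knot, $\Pi \otimes V$ is equivalent to $-V$. So $\Psi(\omega)$ is equivalent to a finite combination $\sum_{V \in \mathcal{R}} a_VV$. Let $h_{VY}$ be the value of the Hopf link with colors $V$ and $Y$. For $Y,Y' \in \mathcal{R}$, evaluating the Hopf link colored by $\omega$ and $Y \otimes Y'^*$ gives
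\[
  \sum_{V \in \mathcal{R}} \frac{a_V}{d_V}\, h_{VY}\, h_{VY'^*} =
  \begin{cases} \mathcal{D} & \text{if } Y = Y', \\ 0 & \text{otherwise.} \end{cases}
\]
Only finitely many $a_V$ are non-zero. Hence $\mathcal{R}$ is finite and the matrix $(h_{VY})_{V,Y \in \mathcal{R}}$ is invertible.

\textbf{Step 4} (The invariant). The standard Kirby color of $\mathcal{S}$ is equivalent to $2\sum_{V \in \mathcal{R}} d_VV$. It has the sliding property, so a meridian with this color acts by $0$ on every non-transparent simple object. The same is true for $\Psi(\omega)$. Since $(h_{VY})$ is invertible, the two colors are proportional. Hence the Gauss sums of $\mathcal{S}$ are non-zero, and the number $\tau(M,T)$ in \eqref{eq:tau} is $\tau_{\mathcal{S}}(M,\Psi(T))$.
\end{proof}

\subsection{Integrality}

Let $\Sigma$ be a compact connected surface of positive genus with one boundary component. Let $\Gamma$ be its mapping class group relative to the boundary. For $f \in \Gamma$, let $M_f$ be the closed $3$-manifold with open book $(\Sigma,f)$. We call $f$ \emph{periodic} if a positive power of $f$ is a power of the boundary twist.

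\begin{theorem}\label{thm:integral}
If $f$ is periodic and $M_f$ is a rational homology sphere, then $\tau(M_f)$ is an algebraic integer.
\end{theorem}

\begin{proof}
Fix an even integer $m > 0$ with $\delta^m = 1$. For $h \in \Gamma$, put
\[
  \psi(h) = I_K(M_h)^m, \qquad \Delta(h) = \det\big(1 - h_* \mid H_1(\Sigma;\C)\big)^{rm}.
\]
The group $H_1(M_h;\Z)$ is the cokernel of $1 - h_*$ on $H_1(\Sigma;\Z)$. By Theorem~\ref{thm:factor},
\begin{equation}\label{eq:psi}
  \psi(h) = \Delta(h)\,\langle L^\omega\rangle^m
\end{equation}
for every surgery presentation $L$ of $M_h$. We have to show that $\psi(f)/\Delta(f) = \tau(M_f)^m$ is an algebraic integer.

\textbf{Step 1} (A character formula). Cap off $\Sigma$ by a disk with one marked point colored by $K$, and let $V$ be the state space. Mapping cylinders give a projective representation $\rho$ of $\Gamma$ on $V$, and $\rho^{\otimes m}$ is a linear representation. It commutes with $G^{\otimes m}$, where $G = (g^{-1})_1$ has finite order. Surgery on the marked circle of the mapping torus of $h$ produces $M_h$. Hence \eqref{eq:trace} gives $\psi(h) = \Tr\big((\rho(h)G)^{\otimes m}\big)$.

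Decompose $V^{\otimes m}$ into eigenspaces of $G^{\otimes m}$, and take composition factors $V_k$ over $\Gamma$. Then
\[
  \psi(h) = \sum_k \zeta_k \Tr_{V_k}(h)
\]
for some roots of unity $\zeta_k$. The boundary twist acts on $V$ by the coupon $\theta^{\pm1}$, up to a power of $\delta$. So all eigenvalues of $f$ on the $V_k$ are roots of unity.

\textbf{Step 2} (The Zariski closure). Let $\mathrm{Sp}$ be the symplectic group of $H_1(\Sigma;\C)$. Let $\mathbb{G}$ be the Zariski closure of the image of $\Gamma$ in $\mathrm{Sp} \times \prod_k \mathrm{GL}(V_k)$. It has a faithful semisimple representation, so it is reductive. It maps onto $\mathrm{Sp}$; let $\mathbb{G}'$ be the kernel.

Exactly one simple factor of the identity component of $\mathbb{G}$ maps onto $\mathrm{Sp}$. By uniqueness, this factor is normal in $\mathbb{G}$. It maps isomorphically onto $\mathrm{Sp}$, because $\mathrm{Sp}$ is simply connected. Therefore $\mathbb{G} = \mathrm{Sp} \times \mathbb{G}'$, and $V_k = V_k' \otimes V_k''$ for representations $V_k'$ of $\mathrm{Sp}$ and $V_k''$ of $\mathbb{G}'$. We regard $\psi$ and $\Delta$ as regular functions on $\mathbb{G}$.

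\textbf{Step 3} (Invariance). Let $t$ be a Dehn twist, and let $L$ present $M_h$. Then $M_{ht^N}$ is presented by $L \cup J \cup J'$, where $J$ is the twisting curve with its page framing and $J'$ is a meridian of $J$ with framing $\pm N$. Replacing this last framing by $0$ gives a presentation of $M_h$, and does not change the $\omega$-colored value of the link. By \eqref{eq:psi},
\[
  \psi(ht^N)\,\Delta(h) = \psi(h)\,\Delta(ht^N) \qquad (h \in \Gamma).
\]
So the rational function $\psi/\Delta$ on $\mathbb{G}$ is invariant under the closed normal subgroup $\mathbb{N}$ generated by all $t^N$. The image of $\mathbb{N}$ in $\mathrm{Sp}$ is infinite and normal, so it is $\mathrm{Sp}$. Hence $\mathbb{N} \supset [\mathbb{N},\mathrm{Sp}] = \mathrm{Sp}$. It follows that
\[
  \sum_k \zeta_k \Tr_{V_k'}(s) \Tr_{V_k''}(y) = \Delta(s)\,\psi'(y) \qquad (s \in \mathrm{Sp},\ y \in \mathbb{G}')
\]
for some function $\psi'$ on $\mathbb{G}'$.

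\textbf{Step 4} (Conclusion). On a maximal torus of $\mathrm{Sp}$ with coordinates $x_i$, we have $\Delta = \prod_i (2 - x_i - x_i^{-1})^{rm}$. The monomial $\prod_i x_i^{rm}$ has coefficient $1$ in $\Delta$. Comparing its coefficients on the two sides gives
\[
  \psi'(y) = \sum_k n_k\zeta_k \Tr_{V_k''}(y),
\]
where $n_k \in \Z$ is a weight multiplicity of $V_k'$. Let $(s,y)$ be the image of $f$ in $\mathbb{G}$. Then $s$ has finite order, so the eigenvalues of $y$ on each $V_k''$ are roots of unity. Hence $\psi(f)/\Delta(f) = \psi'(y)$ is an algebraic integer.
\end{proof}

\begin{corollary}\label{cor:lens}
For all $n \in \Z$, we have $\lambda(\theta^n) = n^r\tr_\omega(\theta^n)$. The numbers $\tr_\omega(\theta^n) = \sum_i c_i\theta_i^n$ form a periodic sequence of algebraic integers.
\end{corollary}

\begin{proof}
The formula is Theorem~\ref{thm:factor} for the $n$-framed unknot, and $N$ is a period. So it suffices to prove integrality for $n \ge 2$. Then $\tr_\omega(\theta^n) = \delta\,\tau(M)$, where $M$ is, up to orientation, the quotient of $S^3 \subset \C^2$ by the scalar action of the $n$-th roots of unity.

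The polynomial $z_1^n - z_2^{2n}$ is invariant, so its Milnor fibration \cite{Mi} descends to $M$. Its $n$ branches $z_1 = \zeta z_2^2$, $\zeta^n = 1$, are permuted freely and transitively. We therefore get an open book on $M$ with connected binding, whose page has genus $n-1$. The circle action $(z_1,z_2) \mapsto (w^2z_1,wz_2)$ descends to $M$ and rotates the pages, so the monodromy is periodic. Reversing the orientation inverts the monodromy. Thus Theorem~\ref{thm:integral} applies.
\end{proof}

\section{Applications to indicators}\label{sec:ind}

\subsection{Hopf algebras with a ribbon double}

\begin{proposition}\label{prop:ribbon}
Theorem~\ref{thm:A} holds if $D(H)$ is ribbon.
\end{proposition}

\begin{proof}
The double $D(H) = H^{*\mathrm{cop}} \otimes H$ is factorizable. Identify it as a vector space with $\End(H)$, by sending $fh$ to the map $x \mapsto f(x)h$. The Drinfeld element $u$ corresponds to $S^{-1}$, and $\lambda_D(F) = \lambda(F(\Lambda))$ is a right integral on $D(H)$.

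The ribbon element differs from $u$ by a grouplike element, and grouplike elements commute with $u$. So it has the form $v = \beta u\ell$, with grouplike elements $\beta \in H^*$ and $\ell \in H$. Put $\pi(x) = \beta(x_{(1)})x_{(2)}$. Then $v$ corresponds to the map
\[
  F(x) = S^{-1}(\pi(x))\,\ell = \beta(\ell)\, S^{-1}\pi(\ell^{-1}x).
\]
Since $v$ is central, $(fh)v = fvh$. Hence $v^n$ corresponds to the $n$-th convolution power of $F$ in $\Hom(H,H^{\mathrm{op}})$, for every $n \in \Z$. The map $x \mapsto \ell^{-1}x$ is a coalgebra automorphism, and $S^{-1}\pi$ is an algebra anti-automorphism. So this power is
\[
  x \mapsto \beta(\ell)^n\, S^{-1}\pi\big((\ell^{-1}x)^{[n]}\big).
\]
Now $\ell^{-1}\Lambda = \Lambda$ and $\lambda' \circ \pi = \lambda'$. Since $S$ has finite order, $\lambda \circ S^{-1} = \xi\lambda'$ for a root of unity $\xi$. By (I1),
\[
  \lambda_D(v^n) = \xi\,\beta(\ell)^n\,\nu_n(H) \qquad (n \in \Z).
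\]
In particular, $\lambda_D(v)\lambda_D(v^{-1})$ is a root of unity. So $\lambda_D$ differs by a root of unity from the integral normalized as in Section~\ref{sec:prelim}. As $v = \theta^{-1}$, Corollary~\ref{cor:lens} shows that $\nu_n(H)/n^r$ is a periodic sequence of algebraic integers. They are cyclotomic by (I2). Finally, $r = 0$ if and only if $\lambda_D(1) = \xi\nu_0(H)$ is non-zero, that is, if and only if $H$ is semisimple.
\end{proof}

\subsection{The general case}

We adjoin square roots of the distinguished grouplike elements, in the spirit of the ribbon extension of Reshetikhin and Turaev \cite{RT}. Call $(A,\varphi,\psi)$ an \emph{admissible triple} if $A$ is a Hopf algebra with $\alpha(a) = 1$, and $\varphi,\psi$ are commuting Hopf algebra automorphisms that fix $\Lambda$ and satisfy
\[
  \varphi^2 = \Ad_a, \qquad \psi^2 = \Ad_\alpha, \qquad \varphi\psi = S^2 .
\]
They then fix $\lambda$ as well. Tensor powers of an admissible triple are admissible.

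\begin{lemma}\label{lem:triple}
For every Hopf algebra $H$, there is an admissible triple with $A = H^{\otimes 2m}$ for some $m \ge 1$.
\end{lemma}

\begin{proof}
Every automorphism of a Hopf algebra fixes $a$ and $\alpha$, and so commutes with $S^2$, $\Ad_a$ and $\Ad_\alpha$. These three automorphisms multiply $\Lambda$ by roots of unity, and $\alpha(a)$ is also a root of unity. Choose $m$ so that all four numbers are $1$ for $H_1 = H^{\otimes m}$.

On $A = H_1 \otimes H_1$, define $\psi(x \otimes y) = y \otimes \Ad_\alpha(x)$ and $\varphi = S^2\psi^{-1}$. Both fix the integral, and $\psi^2 = \Ad_{\alpha \otimes \alpha}$. Radford's formula gives $\varphi^2 = \Ad_{a \otimes a}$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $(A,\varphi,\psi)$ be admissible. There are Hopf algebras $B_k$ \textup{(}$k \ge 1$\textup{)} and numbers $x_{ij}(n)$ \textup{(}$i,j \in \{0,1\}$, $n \ge 1$\textup{)} with the following properties.
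\begin{enumerate}
\item $D(B_k)$ is ribbon, and $B_k$ is semisimple if and only if $A$ is.
\item $\nu_n(B_k) = \sum_{i,j} x_{ij}(n)^k$.
\item $x_{00}(n) = \nu_n(A)$, and the other $x_{ij}(n)$ vanish for odd $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $B = B_1$ in two steps. First let $A_1 = A \oplus A\ell$, where $\ell$ is grouplike, $\ell^2 = a$, and $\ell x = \varphi(x)\ell$ for $x \in A$. The element $\Lambda_1 = (1 + \ell)\Lambda$ is a left integral. The integrals $\lambda$ and $\lambda'$, extended by zero on $A\ell$, are integrals on $A_1$. The distinguished grouplike elements of $A_1$ are $a$ and the extension of $\alpha$ with $\alpha(\ell) = 1$, because $\Lambda_1\ell = \Lambda_1$. Extend $\psi$ by $\psi(\ell) = \ell$. Then $\psi^2 = \Ad_\alpha$ and $S^2 = \Ad_\ell\psi$ on $A_1$.

Next define $B$ by $B^* = A_1^* \oplus \beta A_1^*$, where $\beta$ is grouplike, $\beta^2 = \alpha$, and $\beta^{-1}f\beta = f \circ \psi$ for $f \in A_1^*$. Then $\lambda(1 + \beta)$ is a right integral in $B^*$, and $(1 + \beta)\lambda'$ is a left integral. A left integral $\Lambda_B \in B$ is given by $\Lambda_1$ on $A_1^*$ and by zero on $\beta A_1^*$. Since $\varepsilon(\Lambda_B) = 2\varepsilon(\Lambda)$, the algebra $B$ is semisimple if and only if $A$ is.

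The character $\ell$ of $A_1^*$ extends to $B^*$ by $\ell(\beta) = 1$, and so becomes a grouplike element of $B$. The distinguished grouplike element of $B^*$ is $\alpha = \beta^2$. That of $B$ is $\ell^2$, since left multiplication by $\beta$ fixes the right integral $\lambda(1 + \beta)$. The transposes of $S^2$ and $\Ad_\ell\Ad_\beta$ agree on $A_1^*$ and on $\beta$. Thus \eqref{eq:KR} holds for $B$.

By (I1), $\nu_n(B) = \sum_j \big\langle (\beta^j\lambda')^{[n]}, \Lambda_B \big\rangle$. Splitting $\Lambda_1$ as $\Lambda + \ell\Lambda$ writes this as a sum of four terms $x_{ij}(n)$, where $x_{ij}(n)$ comes from $\ell^i\Lambda$ and $\beta^j\lambda'$. Clearly $x_{00}(n) = \nu_n(A)$. For odd $n$, the other terms involve an odd power of $\ell$ or $\beta$, so they vanish. For even $n$, moving all copies of $\beta$ to the left and of $\ell$ to the right gives
\[
  x_{ij}(n) = \alpha^{jn/2}(\Lambda_{(0)})\; \lambda'\Big( \prod_{t=1}^{n} \varphi^{it}\psi^{j(n-t)}(\Lambda_{(t)}) \cdot a^{in/2} \Big).
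\]
Here $\Lambda_{(0)} \otimes \dotsb \otimes \Lambda_{(n)}$ is the iterated coproduct, and the product is taken in increasing order of $t$. This expression is multiplicative under tensor products of triples. So we may take for $B_k$ the result of the construction applied to $(A^{\otimes k},\varphi^{\otimes k},\psi^{\otimes k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $A = H^{\otimes 2m}$ and $B_k$ as in the two lemmas. Let $r_k = r(B_k)$ be given by Proposition~\ref{prop:ribbon}. If $n > 1$ is odd and congruent to $1$ modulo the periods for $B_1$ and $B_k$, then
\[
  n^{r_k} = \nu_n(B_k) = \nu_n(B_1)^k = n^{kr_1}.
\]
So $r_k = kr_1$. Put $y_{ij}(n) = x_{ij}(n)/n^{r_1}$. For every $k \ge 1$, the power sums
\[
  \sum_{i,j} y_{ij}(n)^k = \nu_n(B_k)/n^{r_k}
\]
are algebraic integers and are periodic in $n$.

Fix $n$. By Newton's identities, the four numbers $y_{ij}(n)$ lie in a number field. Let $y$ be a non-zero one among them. Inverting a Vandermonde matrix expresses $y^k$ as a linear combination of the $k$-th to $(k+3)$-rd power sums, with coefficients independent of $k$. So the powers of $y$ have bounded denominators, and $y$ is an algebraic integer. In particular,
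\[
  y_{00}(n) = \nu_n(H)^{2m}/n^{r_1}
\]
is an algebraic integer. Since the first four power sums are periodic, $y_{00}(n)$ takes only finitely many values.

By (I3), $\nu_n(H)$ is a polynomial $P(n)$ on each residue class modulo $e$. The rational function $P(n)^{2m}/n^{r_1}$ takes finitely many values on that class, so it is constant. On the class of $1$ this constant is $\nu_1(H)^{2m} = 1$, so $r = r_1/2m$ is an integer. Hence on each class $P(n) = c\,n^r$, where $c^{2m}$ is an algebraic integer. So $c$ is an algebraic integer, and it is cyclotomic by (I2). Finally, $r = 0$ if and only if $B_1$ is semisimple, that is, if and only if $H$ is.
\end{proof}

\subsection{Examples and remarks}

The integer $r(H)$ is determined by the indicators, so it is a gauge invariant. For $n = 2$, Theorem~\ref{thm:A} says that the trace of the antipode of a non-semisimple Hopf algebra is twice a cyclotomic integer. We now turn to the examples of \cite[\S6.5]{Sh}.

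\begin{corollary}
Let $q$ be a root of unity of order $N > 1$, and let $T_{N^2}(q)$ be the Taft algebra.
\begin{enumerate}
\item $\nu_n(T_{N^2}(q))/n \in \Z[q]$ for all $n \ge 1$.
\item If $N$ is odd, then $\nu_n(T_{N^2}(q))/n$ depends only on $n$ modulo $N$, and $\nu_n(u_q(\mathfrak{sl}_2))/n^2 \in \Z[q]$ for all $n \ge 1$.
\end{enumerate}
\end{corollary}

\begin{proof}
These Hopf algebras are not semisimple and are defined over $\Q(q)$, whose ring of integers is $\Z[q]$. This gives (1).

Let $N$ be odd. Then $\nu_2(T_{N^2}(q)) = 2/(1 + q^{-(N+1)/2})$ by \cite[\S5.3]{Sh}. This is twice a unit, so $r(T_{N^2}(q)) = 1$. By \cite[\S4.4]{Sh}, we may take $e = N$ in (I3), which gives the period. The identity
\[
  \nu_n(u_q(\mathfrak{sl}_2)) = |\nu_n(T_{N^2}(q^2))|^2/\gcd(N,n)
\]
of \cite[\S6.3]{Sh} now shows that $r(u_q(\mathfrak{sl}_2)) = 2$, and Theorem~\ref{thm:A} gives the last assertion.
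\end{proof}

For semisimple $H$ we have $r(H) = 0$, and Theorem~\ref{thm:A} gives no divisibility. This is the only case of Shimizu's question that remains. Its analogue for semisimple quasi-Hopf algebras is false \cite[\S6]{Sh2}.

\end{document}
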